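# Horizon instability of the bumblebee black hole in the metric–affine and metric formalisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled metric and vector perturbations of the Schwarzschild–like black hole of metric–affine bumblebee gravity, exactly in the Lorentz–violating parameter $X$. The linearized equations separate, and the gravitational quasinormal frequencies, in units of the horizon radius, are those of Schwarzschild. Although no mode grows in time, the black hole is linearly unstable: the gauge–invariant tidal field of the physical metric diverges on the event horizon. For $X>0$, every nonzero gravitational wave with smooth compactly supported data causes this divergence, at the rate $(r-2M)^{-2}$ up to an arbitrarily small loss in the exponent. For either sign of $X$, every nonzero vector wave of this kind also makes the horizon singular. The results hold for both parities and all multipoles $L\ge2$. We prove the corresponding axial instability for the black hole of the metric formalism, which has passed the existing stability tests.

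## I. Introduction

In curved spacetime, Lorentz symmetry is most naturally broken by the vacuum expectation value of a dynamical field [1]. Bumblebee gravity does this with a single vector $B_\mu$. In the metric formalism, a spacelike radial vacuum gives the Schwarzschild–like black hole of Casana *et al.* [2]. It belongs to a class of solutions generated from Ricci–flat metrics by a disformal map [3].

In the metric–affine formalism, the connection is independent of the metric [4]. The static black hole of the traceless model was found in Ref. [5], and later extended to rotation [6] and to a vector with a temporal component [7]. Araújo Filho, Hassanabadi, Heidari, Kříž and Zare [8] computed the quasinormal modes and time–domain profiles of a test scalar on it. They found decaying signals and inferred that Lorentz violation slows the damping of gravitational waves.

A test field cannot decide whether a black hole is stable, and the coupled problem has been addressed only recently, in the metric formalism. Liu *et al.* [9] reduced it, at fixed vector norm, to Regge–Wheeler, Zerilli and Maxwell–like equations. They also showed that the gravitational spectrum is that of Schwarzschild. Yu *et al.* [10] allowed the norm to fluctuate and found no ghost or gradient instability in the range allowed by Solar System tests. Both works concern master fields in the exterior. To our knowledge, the curvature of the perturbed metric on the horizon has not been examined.

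There is reason to examine it. The radial component of the vacuum vector diverges on the horizon, which has been attributed to the choice of coordinates because the background invariants are finite [5,6]. Moreover, light and gravitational waves propagate in two metrics with different surface gravities. Deffayet and Jacobson [11] showed that two such metrics cannot share a smooth bifurcation surface. We will see that the consequence for perturbations is a blueshift of the kind that Penrose identified at Cauchy horizons [12,13].

In this work, we solve the linearized metric–affine equations and obtain the spectrum of the radiative sectors. We then prove our main result: arbitrarily small smooth perturbations produce unbounded curvature on the event horizon, at finite affine parameter along infalling light rays. This is the sense in which we call the black hole unstable. For $X>0$, it happens for every nontrivial radiative perturbation with compactly supported master data. For $X<0$, it happens for every such perturbation with a nonzero vector wave. Finally, we extend the axial result to the metric formalism.

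## II. The general setup

The action of the traceless model is [5]

$$
\mathcal S=\int \mathrm d^4x\sqrt{-g}\left[\frac{1}{16\pi G}\Big(g^{\mu\nu}+\xi B^\mu B^\nu-\frac{\xi}{4}B^2g^{\mu\nu}\Big)R_{\mu\nu}(\Gamma)-\frac14B_{\mu\nu}B^{\mu\nu}-V(B^2-b^2)\right],\tag{1}
$$

where $B_{\mu\nu}=(\mathrm dB)_{\mu\nu}$ and $V(0)=V'(0)=0\neq V''(0)$. Matter couples to $g_{\mu\nu}$, which we call the physical metric.

Let $\mathcal A=1-\xi B^2/4$ and $\mathcal C=1+3\xi B^2/4$. Up to an irrelevant projective mode, $\Gamma$ is the Levi–Civita connection of a metric $h_{\mu\nu}$, with [5,7]

$$
g_{\mu\nu}=\frac{h_{\mu\nu}}{\sqrt{\mathcal A\mathcal C}}+\frac{\xi}{\mathcal C}B_\mu B_\nu,\qquad 
\tilde B^2\equiv h^{\mu\nu}B_\mu B_\nu=\frac{\mathcal C^{1/2}}{\mathcal A^{3/2}}B^2 .\tag{2}
$$

We set $X=\xi b^2$ and assume $-4/5<X<4$, $X\ne0$. Since $\mathrm d\ln\tilde B^2/\mathrm d\ln B^2=(1+5\xi B^2/4)/(\mathcal A\mathcal C)$, the fields $(h,B)$ can be used as independent variables near the vacuum. The action then reads

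$$
\mathcal S=\frac1{16\pi G}\int \mathrm d^4x\sqrt{-h}\,R(h)-\int\mathrm d^4x\sqrt{-g}\left[\frac14B_{\mu\nu}B^{\mu\nu}+V\right].\tag{3}
$$

For the black hole, $h$ is the Schwarzschild metric with $f=1-2M/r$. The vector is $B=\tilde b\,n$, where $n=\mathrm dr/\sqrt f$ and $\tilde b$ is constant. Equation (2) gives $g=(\mathcal A\mathcal C)^{-1/2}(h+\ell\,n\otimes n)$ with $\ell=X/\mathcal A$. Dropping the constant overall factor, we have

$$
\mathrm ds^2_{(g)}=-f\,\mathrm dt^2+\frac{\gamma^2}{f}\mathrm dr^2+r^2\mathrm d\Omega^2,\qquad \gamma^2=1+\ell=\frac{4+3X}{4-X}.\tag{4}
$$

The line element quoted in Refs. [5,8] lacks the overall factor in its angular part. Equation (2) requires it, and it is present in the static limit of Ref. [6].

We define

$$
x=r+2M\ln\Big(\frac r{2M}-1\Big),\qquad \kappa=\frac1{4M},\qquad v=t+x,\qquad w=t+\gamma x ,
$$

so that $f=e^{2\kappa x-1}[1+O(f)]$ near $r=2M$. In the coordinates $(w,r)$, the metric (4) is $-f\,\mathrm dw^2+2\gamma\,\mathrm dw\,\mathrm dr+r^2\mathrm d\Omega^2$, which is analytic across the future horizon.

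By a *ray* we mean an ingoing radial light ray $w=\text{const}$. It has $r$ as an affine parameter, and $w$ labels the sphere on which it meets the horizon. Along a ray, for $x<0$,

$$
v=w+(\gamma-1)|x| .\tag{5}
$$

The ingoing null lines of $h$ are $v=\text{const}$. If $X>0$, then $\gamma>1$, and each ray crosses those with arbitrarily large $v$ before it reaches the horizon. This is the origin of the blueshift.

## III. The quasinormal modes

### A. The master equations

Write $\delta h_{\mu\nu}=k_{\mu\nu}$, $\delta B_\mu=\tilde b\,\beta_\mu$ and $F=\mathrm d\beta$. Let $n^\mu=h^{\mu\nu}n_\nu$. The fluctuation of $B^2$ is a nonzero constant times the gauge–invariant scalar

$$
\sigma=2n^\mu\beta_\mu-n^\mu n^\nu k_{\mu\nu}.
$$

On the background, $B_{\mu\nu}=V=V'=0$. The second integral in Eq. (3) therefore starts at quadratic order, where it consists of a Maxwell term for $F$ and a term proportional to $\sigma^2$. Varying it together with the Einstein–Hilbert term gives

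$$
\delta G_{\mu\nu}[k]=c_1\sigma\,n_\mu n_\nu,\qquad \nabla^{(g)}_\mu F^{\mu\nu}=c_2\sigma\,n^\nu,\tag{6}
$$

with nonzero constants $c_1,c_2$.

The divergence of the second equation is $\partial_r(r^2\sqrt f\,\sigma)=0$. Thus a nonzero $\sigma$ already diverges like $f^{-1/2}$ as $r\to2M$ at fixed $t$. We discard such perturbations and set $\sigma=0$. Then $k$ solves the linearized vacuum Einstein equations on Schwarzschild, and $F$ solves Maxwell's equations on the metric (4). The physical metric is perturbed by

$$
q_{\mu\nu}\equiv\delta g_{\mu\nu}=k_{\mu\nu}+\ell\,(n_\mu\beta_\nu+\beta_\mu n_\nu).\tag{7}
$$

Fix a real spherical harmonic $Y$ with $L\ge2$. Indices $a,b$ refer to $(t,x)$, and $A,B$ to the unit sphere, with derivative $D_A$. The polar and axial vector harmonics are $Y_A=D_AY$ and $S_A=\epsilon_A{}^BY_B$.

In each parity, the standard reductions [14] give a gravitational master field $\psi$ and a vector master field $\phi$. Both obey an equation of the form

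$$
\partial_\tau^2\Phi-\partial_x^2\Phi+U\Phi=0 .\tag{8}
$$

For $\psi$, we have $\tau=t$, with $U=U_-$ in the axial sector and $U=U_+$ in the polar sector. For $\phi$, we have $\tau=t/\gamma$ and $U=U_B$ in both sectors. The potentials are

$$
U_-=f\Big[\frac{L(L+1)}{r^2}-\frac{6M}{r^3}\Big],\qquad U_+=U_-+2\partial_x\mathcal W,\qquad U_B=\gamma^2f\,\frac{L(L+1)}{r^2},\tag{9}
$$

where

$$
\mathcal W=\omega_0+\frac{3Mf}{r(\lambda r+3M)},\qquad \omega_0=\frac{\lambda(\lambda+1)}{3M},\qquad \lambda=\frac{(L-1)(L+2)}2 .
$$

The Regge–Wheeler and Zerilli potentials satisfy $U_\pm=\mathcal W^2\pm\partial_x\mathcal W-\omega_0^2$ [15]. All three potentials are positive, and are $O(f)$ at the horizon.

We take $k$ in the Regge–Wheeler gauge. In the axial sector, $k_{aA}=k_aS_A$ and $\beta_A=\phi S_A$, with

$$
k_t=\partial_x(r\psi),\qquad k_x=r\,\partial_t\psi .\tag{10}
$$

In the polar sector, $k_{aA}=0$ and $k_{AB}$ is pure trace. We normalize the Zerilli function as $-2\psi$. The remaining components, with the factor $Y$ removed, are

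$$
k_{tx}=-2(r\partial_t\partial_x\psi+P\partial_t\psi),\qquad k_{tt}=k_{xx}=-2(r\partial_t^2\psi+P\partial_x\psi)-rU_+\psi .\tag{11}
$$

Here $P=(\lambda r^2-3\lambda Mr-3M^2)/[r(\lambda r+3M)]$, so $P(2M)=-1/2$.

The polar vector is $\beta=Y\beta_a\mathrm dx^a+\chi\,\mathrm dY$. Maxwell's equations and the condition $\sigma=0$ give

$$
\partial_t\chi-\beta_t=\gamma^{-1}\partial_x\phi,\qquad \partial_x\chi-\beta_x=\gamma\,\partial_t\phi,\qquad \beta_x=\frac{k_{xx}}{2\sqrt f}.\tag{12}
$$

These relations determine $\chi$ up to a function of $t$, as also happens in the metric formalism [9]. We leave that function arbitrary, so the instability will not depend on a boundary condition for it.

### B. The spectrum

Let $\omega^{\rm RW}_{nL}$ be the Regge–Wheeler quasinormal frequencies of Schwarzschild. Let $\omega^{\rm EM}_n(\nu)$ be those of the electromagnetic potential $f\nu(\nu+1)/r^2$. Equations (8) and (9) give

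$$
\omega^{\rm grav}_{nL}=\omega^{\rm RW}_{nL},\qquad \omega^{\rm vec}_{nL}=\gamma^{-1}\omega_n^{\rm EM}(\nu),\qquad \nu(\nu+1)=\gamma^2L(L+1),\tag{13}
$$

with the usual relation between axial and polar gravitational modes [15].

The factor dropped from Eq. (4) rescales times and lengths equally. The product of a gravitational frequency and the areal radius of the horizon is therefore independent of $X$. In these units, the slower damping found in Ref. [8] for a test scalar does not carry over to gravitational waves. Equation (13) is the metric–affine counterpart of the spectrum in Ref. [9].

Since the potentials are positive, there is no growing master mode.

## IV. Time–domain solution

From now on, the master fields have smooth initial data at $t=0$, supported in an interval $[x_1,x_2]$. We need two properties of Eq. (8). They hold for $U_\pm$, and for $U_B$ with any $\gamma>0$.

### A. The field on the horizon

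Conservation of $\int(\Phi_\tau^2+\Phi_x^2+U\Phi^2)\,\mathrm dx$, with $U>0$, gives $|\Phi|\le C(1+|x|)^{1/2}$ for all $\tau$.

For $x\le x_1$, integrate $(\partial_\tau+\partial_x)(\partial_\tau-\partial_x)\Phi=-U\Phi$ along an outgoing characteristic, starting at $\tau=0$. This yields $(\partial_\tau-\partial_x)\Phi=O(f|x|)$ as $x\to-\infty$. A second integration, along $\tau+x=\text{const}$, shows that $\Phi$ has a limit $\Phi_H(\tau+x)$, with an error of the same order.

The argument also applies to every $\partial_\tau^j\Phi$, and Eq. (8) controls $\partial_x^2\Phi$. Hence

$$
\partial_\tau^i\partial_x^j\Phi=\Phi_H^{(i+j)}(\tau+x)+O(f|x|),\qquad i+j\le2,\tag{14}
$$

uniformly in $\tau\ge0$. The function $\Phi_H$ vanishes for $\tau+x\le x_1$. Evaluating the estimate at a fixed $x$ shows that $\Phi_H$ and all its derivatives are bounded.

### B. Absence of exponential decay

Generic data have power–law tails [16], which arise from a branch point at zero frequency [17]. We need a weaker statement, valid for all data and for noninteger $\nu$:

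> **Lemma.** If $\Phi\not\equiv0$, there is no $\delta>0$ such that $\Phi_H'(v)=O(e^{-\delta v})$ as $v\to\infty$.

We first treat $U_-$ and $U_B$. Both have the form

$$
U=f\left[\frac{\nu(\nu+1)}{r^2}+\frac{2M(1-j^2)}{r^3}\right],
$$

with $j=2$, $\nu=L$, or with $j=1$, $\nu>0$. Consider

$$
-\partial_x^2u+(U+s^2)u=0,\tag{15}
$$

and write $W[u_1,u_2]=u_1\partial_xu_2-u_2\partial_xu_1$.

Let $u_-(s)\sim e^{sx}$ as $x\to-\infty$. By its Frobenius series at $r=2M$, it is holomorphic for $\mathrm{Re}\,s>-\kappa$.

The point $r=\infty$ is an irregular singularity of rank one. For $s\neq0$, there is a unique solution $u_+(s)\sim e^{-sx(r)}$ as $r\to\infty$ in the sector $|\arg s+\arg r|<3\pi/2$. It is holomorphic on the logarithmic cover of $s\ne0$ [17,18].

**Step 1: $u_+$ has a branch point.** Since $x(e^{2\pi i}r)=x(r)+4\pi iM$, uniqueness gives

$$
u_+(s,e^{2\pi i}r)=e^{-4\pi iMs}\,u_+(e^{2\pi i}s,r).\tag{16}
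$$

Suppose that $u_+(e^{2\pi i}s)$ and $u_+(s)$ were proportional for all $s$. They have the same asymptotics on $\arg s+\arg r=-\pi$, so they would be equal. By Eq. (16), the monodromy matrix $T(s)$ around a large circle in $r$ would have the eigenvalue $e^{-4\pi iMs}$. Since $\det T=1$, this would imply

$$
\mathrm{tr}\,T(s)=2\cos(4\pi Ms).
$$

However, $T$ is an entire function of $s^2$. At $s=0$, the solutions behave like $r^{\nu+1}$ and $r^{-\nu}$, so $\mathrm{tr}\,T(0)=2\cos2\pi\nu$. Thus $\nu$ would be an integer, and then $\nu\geq j$.

In that case, the static equation has the polynomial solution $r^{j+1}\,{}_2F_1(j-\nu,j+\nu+1;2j+1;r/2M)$. A second solution is $r^{-\nu}$ times a convergent series in $1/r$. Both are single valued, so $T(0)$ is the identity. Now $\det T=1$ forces $\mathrm{tr}\,T=2+O(s^4)$, which is a contradiction.

The two branches of $u_+$ are therefore independent outside a discrete set of $s$. Continuing once around $s=0$ gives the following consequence.

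$(*)$ Consider a linear functional on the solutions of Eq. (15), holomorphic and single valued in a punctured disc around $s=0$. If it annihilates $u_+(s)$ for $\mathrm{Re}\,s>0$, it annihilates all solutions.

**Step 2: the Laplace transform.** Put

$$
I_s(x)=\partial_\tau\Phi(0,x)+s\Phi(0,x),\qquad H(s)=\int e^{-sv}\Phi_H(v)\,\mathrm dv .
$$

For $\mathrm{Re}\,s>0$ and $x\le x_1$, the Laplace transform of $\Phi$ in $\tau$ is $u_-\int u_+I_s\,\mathrm dx\,/\,W[u_+,u_-]$. Multiply by $e^{-sx}$, let $x\to-\infty$, and use Eq. (14). We obtain

$$
\int u\,I_s\,\mathrm dx=H(s)\,W[u,u_-(s)]\tag{17}
$$

for $u=u_+(s)$.

Assume now that $\Phi_H'=O(e^{-\delta v})$, with $0<\delta<\kappa$. Then $sH(s)$ is holomorphic for $\mathrm{Re}\,s>-\delta$ and bounded on the imaginary axis. By $(*)$, Eq. (17) holds for every solution $u$ when $0<|s|<\delta$. By continuation, it holds for all $s\neq0$ with $\mathrm{Re}\,s>-\delta$.

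**Step 3: high frequencies.** Define $J(s)=\int u_+(s)\,I_{-s}\,\mathrm dx$. Writing $u_\pm=e^{\mp sx}m_\pm$, we have the Volterra equations

$$
m_\pm(x)=1+\int_0^\infty\frac{1-e^{-2sy}}{2s}\,(Um_\pm)(x\pm y)\,\mathrm dy .
$$

The potential is holomorphic in $|\mathrm{Im}\,x|<2\pi M$, and uniformly integrable along horizontal lines in $|\mathrm{Im}\,x|\le M$. Therefore $m_\pm$ and $\partial_xm_\pm$ are bounded in the latter strip, uniformly on

$$
\Omega=\{\mathrm{Re}\,s\ge0,\ |s|\ge1\}.
$$

In particular, $e^{sx_1}J(s)/s$ is bounded and continuous on $\Omega$, and holomorphic in its interior.

For real $\omega$, apply Eq. (17) at $s=-i\omega$ to $u=u_+(i\omega)$:

$$
J(i\omega)=H(-i\omega)\,W[u_+(i\omega),u_-(-i\omega)].
$$

Both solutions in this Wronskian contain the factor $e^{-i\omega x}$. Evaluating it at $x=-iM\,\mathrm{sgn}\,\omega$ gives $J(i\omega)=O(e^{-2M|\omega|})$.

The map $s\mapsto s-1/s$ sends $\Omega$ onto the right half–plane. A nonzero bounded holomorphic function $K$ on that half–plane satisfies $\int\ln|K(iy)|\,(1+y^2)^{-1}\mathrm dy>-\infty$ [19]. Exponential decay violates this condition, so $J\equiv0$.

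**Step 4: the data vanish.** By $(*)$ again, $\int uI_{-s}\,\mathrm dx=0$ for every solution $u$ and every $s$. Equation (15) is even in $s$. Comparing $s$ with $-s$, we find that $\Phi(0,\cdot)$ and $\partial_\tau\Phi(0,\cdot)$ are separately orthogonal to all its solutions. They vanish by the eigenfunction expansion of $-\partial_x^2+U$. This proves the lemma for $U_-$ and $U_B$.

**The Zerilli potential.** If $\Phi$ solves Eq. (8) with $U_+$, then $(\mathcal W-\partial_x)\Phi$ solves it with $U_-$. This map preserves compact support and is injective on compactly supported data. The horizon field of the image is $\omega_0\Phi_H-\Phi_H'$.

Suppose that $\Phi_H'$ decays exponentially. Since $\Phi_H'''$ is bounded, interpolation shows that $\Phi_H''$ does too. The result for $U_-$ then gives $\Phi\equiv0$, which completes the proof.

## V. Tidal forces at the horizon

### A. The tidal amplitude

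The affine tangent to the rays is

$$
N=f^{-1}\mathcal D,\qquad \mathcal D=\gamma\partial_t-\partial_x .
$$

It equals $-\partial_r$ in the regular coordinates $(w,r)$. Let $\mathcal E_{AB}$ be the trace–free part of $r^{-2}\delta R_{\mu A\nu B}(g)N^\mu N^\nu$. This is the tidal field acting on a beam of light.

It is also the variation of an extreme Weyl scalar on a type D background, so it is independent of the gauge and of the perturbed null frame [20]. If $\mathcal E_{AB}$ is unbounded along a ray, no gauge makes $q_{\mu\nu}$ twice continuously differentiable across the horizon there.

Let $\Theta_A$ stand for $S_A$ or $Y_A$, and let $\Theta_{AB}$ be the trace–free part of $D_{(A}\Theta_{B)}$. Write $q_{aA}=q_a\Theta_A$ and $\mathcal E_{AB}=\mathcal T\,\Theta_{AB}$.

To compute $\mathcal T$, note that $N$ is the gradient of the eikonal $\Sigma=-\gamma w$. Its perturbation $Y\delta\Sigma$ obeys $2N(\delta\Sigma)=q_{ab}N^aN^b$. The shear of the beam is the trace–free angular part of the Hessian of the eikonal,

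$$
\varsigma_{AB}=r^{-2}(\delta\Sigma-N^aq_a)\,\Theta_{AB}.
$$

The linearized Sachs equation, $N(r^2\varsigma_{AB})=-r^2\mathcal E_{AB}$, then gives

$$
r^2\mathcal T=N(N^aq_a)-\tfrac12\,q_{ab}N^aN^b .\tag{18}
$$

We will use $N^an_a=-f^{-1/2}$ and $N(r)=-1$.

In the axial sector, $q_a=k_a+\ell n_a\phi$ and $q_{ab}=0$. Equation (10) yields

$$
r^2\mathcal T=\frac1{f^{2}}\Big(\mathcal D+\frac{2M}{r^2}\Big)(\gamma\partial_x-\partial_t)(r\psi)-\frac{\ell}{f^{3/2}}\Big(\mathcal D+\frac{M}{r^2}\Big)\phi .\tag{19}
$$

In the polar sector, $q_a=\ell n_a\chi$ and $q_{ab}=k_{ab}+2\ell n_{(a}\beta_{b)}$. Equation (12) yields

$$
r^2\mathcal T=-\frac{(\gamma^2+1)k_{xx}-2\gamma k_{tx}}{2f^2}+\frac{\ell}{f^{3/2}}\Big(\mathcal D\phi-\frac{M}{r^2}\chi\Big).\tag{20}
$$

We now insert Eq. (14), writing the horizon fields as $\psi_H(v)$ and $\phi_H(w)$. In both sectors, $\mathcal D\phi=O(f|x|)$. From Eq. (11), both $k_{xx}$ and $k_{tx}$ equal

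$$
-4M(\psi_H''-\kappa\psi_H')+O(f|x|).
$$

At each fixed $t$, the master fields vanish for sufficiently negative $x$. There $\chi$ equals an arbitrary function $\chi_0(t)$. Integrating $\partial_x\chi=\gamma\partial_t\phi+k_{xx}/(2\sqrt f)$ outward gives

$$
\chi=\chi_0(t)+\phi_H(w)-2Mf^{-1/2}\psi_H'(v)+O(f^{1/2}|x|).\tag{21}
$$

Using $\ell=(\gamma-1)(\gamma+1)$, Eqs. (19) and (20) reduce to the same expression:

$$
r^2\mathcal T=\frac{2M(\gamma-1)}{f^2}\,\mathcal G(v)-\frac{\ell}{f^{3/2}}\Big[\kappa\,\phi_H(w)+\frac{M}{r^2}\chi_0(t)\Big]+O\Big(\frac{|x|}{f}\Big),\tag{22}
$$

where

$$
\mathcal G=(\gamma-1)\psi_H''+2\kappa\psi_H' .
$$

The error is uniform in $t\ge0$, and $\chi_0\equiv0$ in the axial sector.

### B. The instability

**Gravitational waves for $X>0$.** Let $\psi\not\equiv0$. Call a ray *mild* if $f^{2-\varepsilon}\mathcal T$ stays bounded along it for some $\varepsilon>0$. We may take $\varepsilon<1/2$. By Eq. (5), along any ray $v\to\infty$ and $f$ is comparable to $e^{-2\kappa v/(\gamma-1)}$.

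In the axial sector, one mild ray and Eq. (22) imply

$$
\mathcal G(v)=O(e^{-\delta v}),\qquad \delta=\frac{2\varepsilon\kappa}{\gamma-1}.\tag{23}
$$

In the polar sector, suppose that there are two mild rays $w_1<w_2$. Multiplying Eq. (22) by $r^2f^{3/2}$ shows that, on each of them,

$$
C\,e^{-\kappa x}\mathcal G(t+x)-\ell M\chi_0(t)=O\big(e^{(2\varepsilon-1)\kappa x}\big),
$$

with the same constant $C\neq0$. At a given time, the two rays are separated in $x$ by $d=(w_2-w_1)/\gamma$. Subtracting the two relations removes $\chi_0$ and leaves

$$
\mathcal G(v)-e^{-\kappa d}\mathcal G(v+d)=O(e^{-\delta v}).
$$

Since $\mathcal G$ is bounded, iteration gives Eq. (23) again.

In either sector, Eq. (23) is a first–order equation for $\psi_H'$ with an exponentially decaying source. Its homogeneous solution $e^{-2\kappa v/(\gamma-1)}$ also decays. Hence $\psi_H'$ decays exponentially, which contradicts the lemma.

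**Vector waves.** Let $\phi\not\equiv0$, and suppose that $X<0$ or $\psi\equiv0$. If $X<0$, then $v\to-\infty$ along every ray. In both cases, $\mathcal G$ vanishes near the end of each ray.

If $f^{3/2}\mathcal T\to0$ on the ray $w$, Eq. (22) requires $\chi_0(t)\to-\phi_H(w)$ as $t\to\infty$. All such rays therefore lie in a single level set of $\phi_H$. By the lemma, $\phi_H$ is not constant on any half–line $w>w_0$. The complement of a level set is thus open and unbounded above.

**Gravitational waves for $X<0$.** If $\phi\equiv0$ and $\chi_0\equiv0$, the whole perturbation vanishes for $t\geq0$, $v<x_1$. By Eq. (5), this region contains an exterior neighborhood of every point of the future horizon.

Together, these three cases give our main result.

> **Theorem 1.** Let $-4/5<X<4$ and $X\neq0$. Consider a perturbation of either parity, with $L\ge2$ and smooth compactly supported master data. In the polar sector, let $\chi_0$ be arbitrary.
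>
> (i) If $X>0$ and $\psi\not\equiv0$, then $(r-2M)^{2-\varepsilon}\mathcal T$ is unbounded for every $\varepsilon>0$. This holds on every ray in the axial sector, and for all but at most one value of $w$ in the polar sector.
>
> (ii) If $\phi\not\equiv0$, and $X<0$ or $\psi\equiv0$, then $\limsup_{r\to2M}(r-2M)^{3/2}|\mathcal T|>0$ on an open set of $w$ that is unbounded above. In the axial sector, $f^{3/2}\mathcal T\to-\ell\,\phi_H(w)/(16M^3)$ on every ray.
>
> (iii) If $X<0$, $\phi\equiv0$ and $\chi_0\equiv0$, the perturbation vanishes near every point of the future horizon.

The tensor harmonics are orthogonal, so different multipoles and parities cannot cancel the divergence.

Equation (22) also shows how the usual late–time signals enter. A quasinormal term $e^{-i\omega v}$ in $\psi_H$ contributes a leading term of size

$$
|\mathcal T|\propto f^{-2+2M(\gamma-1)|\mathrm{Im}\,\omega|}.
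$$

This diverges when $M|\mathrm{Im}\,\omega|<1/(\gamma-1)\approx2/X$. For small $X>0$, the ordinary ringdown is therefore enough to make the horizon singular. A Price tail $\psi_H\propto v^{-2L-3}$ contributes $f^{-2}|\ln f|^{-2L-4}$. As $X\to0$, the coefficients of the divergent terms vanish, but their exponents do not.

## VI. The metric formalism

The black hole of Ref. [2] has the line element (4), now with $\gamma^2=1+\ell$ and $\ell=\xi b^2$. Axial perturbations do not change $B^2$ at first order, so they are insensitive to the potential.

We use the reduction of Liu *et al.*, given in Eqs. (22)–(24), (29), (55) and (56) of Ref. [9]. In terms of their fields $\Psi_1$ and $u_3$, set $\psi=-\Psi_1/\lambda$ and $\phi=u_3/(b\gamma)$. Their result then has three parts:

- The metric perturbation is $q_a=k_a+\ell n_a\phi$, with $k_a$ given by Eq. (10).
- The field $\psi$ obeys the Regge–Wheeler equation.
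- The field $\phi$ obeys Eq. (8), with $\gamma$ replaced in $\tau$ and in $U_B$ by

$$
\eta=\Big(1+\ell-\frac{\ell^2}{16\pi Gb^2}\Big)^{1/2}.
$$

We assume $\eta^2>0$, which is the hyperbolicity and no–ghost condition of Refs. [9,10].

For every $\ell\neq0$, we have $\eta<\gamma$. The horizon field $\phi_H$ now depends on $z=t+\eta x$, and $z=w+(\gamma-\eta)|x|\to\infty$ along every ray. The vector wave is thus blueshifted for both signs of $\ell$. Equation (19) is unchanged, and Eq. (14) gives

$$
r^2\mathcal T=\frac{2M(\gamma-1)}{f^2}\,\mathcal G(v)-\frac{\ell}{f^{3/2}}\Big[(\gamma-\eta)\phi_H'(z)+\kappa\,\phi_H(z)\Big]+O\Big(\frac{|x|}f\Big).\tag{24}
$$

If $\ell>0$ and $\psi\not\equiv0$, the axial argument of Sec. V B applies without change.

Otherwise, $\mathcal G$ vanishes near the end of each ray. Suppose that $f^{3/2-\varepsilon}\mathcal T$ is bounded on one ray, with $0<\varepsilon<1/2$. Then the bracket in Eq. (24) decays exponentially in $z$. Since $\gamma>\eta$, both $\phi_H$ and $\phi_H'$ decay exponentially, and the lemma gives $\phi\equiv0$. We have proved the following.

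> **Theorem 2.** In the metric formalism, let $\ell\ne0$ and $\eta^2>0$. Consider an axial perturbation with $L\ge2$ and smooth compactly supported master data. On every ray and for every $\varepsilon>0$:
>
> (i) if $\ell>0$ and $\psi\not\equiv0$, then $(r-2M)^{2-\varepsilon}\mathcal T$ is unbounded;
>
> (ii) if $\phi\not\equiv0$, then $(r-2M)^{3/2-\varepsilon}\mathcal T$ is unbounded, for either sign of $\ell$.

This does not contradict the positive energy found in Ref. [10]. That energy controls the master fields, which are bounded at the horizon. The divergence lies in the curvature of the metric reconstructed from them.

## VII. Conclusion

We solved the radiative linear perturbation problem for the static black hole of metric–affine bumblebee gravity. The gravitational ringdown frequencies are those of Schwarzschild, while the vector frequencies depend on $X$ through Eq. (13).

The decay of these modes does not make the black hole stable. For $X>0$, the event horizon of the physical metric acts as a Cauchy horizon for gravitational waves, and every nonzero wave with compactly supported data makes its curvature diverge. Vector waves produce a divergence for both signs of $X$, because the singular background vector enters the perturbed metric through Eq. (7). The black hole of the metric formalism has the same instability in its axial sector. In both theories, it is present for arbitrarily weak Lorentz violation.

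These results are linear. They show that perturbation theory fails on the horizon, but they do not determine the nonlinear outcome. They also rely on the vacuum vector being purely radial, and do not cover the solutions with a temporal component [7].
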